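\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hh}{\mathcal H^1}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pV}{pV}

\begin{document}
\title[BV functions and the Banach indicatrix]{Functions of bounded variation
on one-dimensional metric spaces via the Banach indicatrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

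\begin{abstract}
We give a short proof of the theorem of Lahti and Zhou that characterizes BV
functions by their pointwise variation on a complete and connected metric space
of finite length. The proof rests on a version of Banach's indicatrix inequality
that counts the boundary points of superlevel sets and requires no regularity of
the function. It also yields the optimal constant in the comparison between the
total variation and the pointwise variation.
\end{abstract}

\maketitle

\section{Introduction}

A function of bounded variation on an interval can be described in two ways: as
an $L^1$ limit of smooth functions whose derivatives stay bounded in $L^1$, or as
a function that has a representative with bounded sums of increments
\cite[Section 3.2]{AFP}. Miranda \cite{Mir} carried the first description over
to metric measure spaces; see \cite{AmDi,APS} for equivalent formulations and
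Martio \cite{Mar} for an approach based on variation along curves. Following
Zhou's work on absolutely continuous functions \cite{Zhou}, Lahti and Zhou
\cite{LZ} extended the second description to one-dimensional metric spaces and
compared the two. The purpose of this note is to give a simpler proof of their
main theorem.

Let $(X,d)$ be a complete and connected metric space whose one-dimensional
Hausdorff measure $\Hh(X)$ is finite. The two notions of variation are as follows.

\begin{definition}\label{def:total}
The total variation of $u\in L^1(X)$ is
\[
\|Du\|(X):=\inf\left\{\liminf_{i\to\infty}\int_X g_i\,d\Hh\right\},
\]
where the infimum runs over all sequences $u_i\to u$ in $L^1(X)$ and all upper
gradients $g_i$ of $u_i$.
\end{definition}

\begin{definition}\label{def:pointwise}
The pointwise variation of $v\colon X\to\R$ is
\[
\pV(v,X):=\sup\left\{\sum_j|v(\gamma_j(\ell_j))-v(\gamma_j(0))|\right\},
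\]
where the supremum runs over finite families of simple curves
$\gamma_j\colon[0,\ell_j]\to X$ with pairwise disjoint images. For
$u\colon X\to\R$ we put
\[
\Var(u,X):=\inf\{\pV(v,X):\ v=u\ \text{a.e.}\}.
\]
\end{definition}

We prove \cite[Theorem 1.1]{LZ} in the following quantitative form.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(X,d)$ be a complete and connected metric space with $\Hh(X)<\infty$, and
let $u\colon X\to\R$.
\begin{itemize}
\item[(1)] If $\|Du\|(X)<\infty$, then $\Var(u,X)\le\|Du\|(X)$.
\item[(2)] Assume that for some constant $C_0$,
\begin{equation}\label{eq:density}
\liminf_{r\to0}\frac{\Hh(B(x,r))}{r}<C_0\quad\text{for every }x\in X.
\end{equation}
If $\Var(u,X)<\infty$, then $u\in L^1(X)$ and
\[
\|Du\|(X)\le\frac{C_0}{2}\Var(u,X)<\infty.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The argument in \cite{LZ} gives the constant $C_0(3+4C_0)$ in part (2). The
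constant $C_0/2$ is optimal, see Example \ref{ex:star}. Without
\eqref{eq:density}, part (2) is false \cite[Examples 4.1 and 4.2]{LZ}.
\end{remark}

The difficulty lies in part (2). Lahti and Zhou construct a representative that
minimizes $\pV$, deduce that $\Var$ is lower semicontinuous, and remove the jumps
of the representative one at a time to make it continuous along curves. They
prove a coarea inequality for such continuous functions by truncation and then
pass to the limit. We replace all of these steps by one estimate, which applies
to any representative as it stands. Here $\partial$ denotes the topological
boundary and $\#$ the number of points.

\begin{lemma}[Indicatrix Inequality]\label{lem:indicatrix}
Let $(X,d)$ be a complete and connected metric space with $\Hh(X)<\infty$, and
let $v\colon X\to\R$ satisfy $\pV(v,X)<\infty$. Then there is a Borel function
$h\colon\R\to[0,\infty]$ such that
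\[
\#\partial\{v>t\}\le h(t)\quad\text{for all }t\in\R
\qquad\text{and}\qquad
\int_\R h(t)\,dt\le\pV(v,X).
\]
\end{lemma}

To prove it, we cut $X$ along finitely many spheres and count the pieces on which
$v$ crosses the level $t$. Varying the radius moves the cuts away from any given
finite set, so in the limit every boundary point is counted, whether or not $v$
jumps there. The lemma allows us to approximate $v$ uniformly by sums of
characteristic functions of sets with finite boundary, and these are easily
approximated by Lipschitz functions.

Counting the pieces whose range contains a given level is the idea of Banach's
indicatrix theorem for continuous functions on an interval \cite{Ban}; see
\cite{Loc} for its extensions to discontinuous functions, which go back to
Lozinskii. The reduction to superlevel sets and the use of \eqref{eq:density} to
cut off near finitely many boundary points are taken from
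\cite[Propositions 3.7 and 3.8]{LZ}. Our choice of levels is the usual one in
proofs of the BV coarea formula (cf.\ \cite[Proposition 4.2]{Mir}). Neither that
formula nor any result of \cite{LZ} is used in the proofs.

Section \ref{sec:prelis} collects the standard facts that we need, and Section
\ref{sec:proofs} contains the proofs of Lemma \ref{lem:indicatrix} and Theorem
\ref{thm:main}. In Section \ref{sec:sharp} we show that the constants cannot be
improved.

\section{Definitions and notation}\label{sec:prelis}

From now on $(X,d)$ is complete and connected, with $\Hh(X)<\infty$. We assume
that $X$ has more than one point, since otherwise all the variations vanish. The
space $L^1(X)$ and the abbreviation a.e.\ refer to $\Hh$. We write $B(x,r)$ for
an open ball and $\chi_E$ for the characteristic function of a set $E$.

Curves $\gamma\colon[0,\ell]\to X$ are rectifiable and parametrized by
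arc-length, and a curve is \emph{simple} if it is injective. For a simple curve
and a Borel function $g\colon X\to[0,\infty]$, the area formula
\cite[Corollary 8]{Kb} gives
\begin{equation}\label{eq:area}
\int_\gamma g\,ds:=\int_0^\ell g(\gamma(s))\,ds=\int_{\gamma([0,\ell])}g\,d\Hh.
\end{equation}
In particular, $\Hh(\gamma([0,\ell]))=\ell$.

A Borel function $g\colon X\to[0,\infty]$ is an \emph{upper gradient} of $f$ if
\[
|f(\gamma(\ell))-f(\gamma(0))|\le\int_\gamma g\,ds
\]
for all curves $\gamma\colon[0,\ell]\to X$. If $f$ is locally Lipschitz, then
\[
\Lip f(x):=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(y,x)}
\]
is an upper gradient of $f$ \cite[Proposition 1.14]{BB}.

We rely on one classical result about the structure of $X$, see
\cite[Theorem 4.4.7]{AmTi}.

\begin{theorem}[First Rectifiability Theorem]\label{thm:rect}
In a complete metric space, every closed connected set $C$ with $\Hh(C)<\infty$
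is compact, and any two distinct points of $C$ are joined by a simple curve
in $C$.
\end{theorem}

Thus $X$ is compact and $\Hh(X)>0$. Moreover, every $v\colon X\to\R$ satisfies
\begin{equation}\label{eq:osc}
|v(x)-v(y)|\le\pV(v,X)\quad\text{for all }x,y\in X.
\end{equation}
The next fact is also classical, since $X$ is a continuous image of an interval
(see \cite[Theorem 4.4]{AlOt}). For completeness we derive it from Theorem
\ref{thm:rect}.

\begin{lemma}\label{lem:components}
Every connected component $V$ of an open set $U\subset X$ is open, and any two
distinct points of $V$ are joined by a simple curve in $V$.
\end{lemma}

\begin{proof}
Given $x\in U$, choose $r>0$ with $K:=\{y:\,d(x,y)\le2r\}\subset U$. Let $C$ be a
component of $K$ that meets $B(x,r)$ but does not contain $x$. A simple curve
from a point of $C\cap B(x,r)$ to $x$ must leave $K$, and its initial piece of
length $r$ lies in $K$, hence in $C$. So $\Hh(C)\ge r$, and there are only
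finitely many such $C$. As they are closed and miss $x$, the component of $K$
containing $x$ is a compact connected neighborhood of $x$.

Call two points equivalent if a compact connected subset of $U$ contains both.
The equivalence classes are connected, and we have just seen that they are open.
Hence they are the components of $U$, and Theorem \ref{thm:rect} provides the
curves.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{From total variation to pointwise variation}

Part (1) follows from a compactness argument in the spirit of Helly's selection
principle.

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $u_i\to u$ in $L^1(X)$, with upper gradients $g_i$ such that
$L:=\liminf_{i}\int_Xg_i\,d\Hh<\infty$. We must show that $\Var(u,X)\le L$. After
passing to a subsequence, the integrals are finite and converge to $L$, and
$u_i\to u$ a.e. Summing the upper gradient inequality over disjoint simple curves
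and using \eqref{eq:area}, we get
\[
\pV(u_i,X)\le\int_Xg_i\,d\Hh.
\]
By \eqref{eq:osc} and the convergence at one point, we may assume that all $u_i$
take values in a fixed interval $[-M,M]$. By Tychonoff's theorem, $(u_i)$ has a
cluster point $v$ in $[-M,M]^X$. This means that on each finite subset of $X$,
some subsequence of $(u_i)$ converges to $v$. In particular $v(x)=u(x)$ whenever
$u_i(x)\to u(x)$, so $v=u$ a.e. Each sum in the definition of $\pV(v,X)$ involves
only finitely many points, and is therefore at most $L$. Hence
$\Var(u,X)\le\pV(v,X)\le L$.
\end{proof}

\subsection{From pointwise variation to total variation}

\subsubsection{The indicatrix inequality}

This step does not use the density bound \eqref{eq:density}.

\begin{proof}[Proof of Lemma \ref{lem:indicatrix}]
For an open set $U\subset X$, let $N_U(t)$ be the number of components of $U$
that meet both $\{v>t\}$ and $\{v\le t\}$. The components are open by Lemma
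\ref{lem:components}, so there are countably many. A component $V$ is counted
precisely when $t$ lies in a certain interval with endpoints $\inf_Vv$ and
$\sup_Vv$. Thus $N_U$ is a Borel function and
\begin{equation}\label{eq:count}
\int_\R N_U(t)\,dt=\sum_V\Big(\sup_Vv-\inf_Vv\Big)\le\pV(v,X).
\end{equation}
The inequality holds because two distinct points of $V$ can be joined by a simple
curve in $V$, and curves in different components are disjoint.

For each $k\in\N$, choose a finite set $Z_k$ such that the balls $B(z,1/k)$,
$z\in Z_k$, cover $X$. For $n\ge k$ consider the open set
\[
U_{k,n}:=\Big\{x\in X:\ d(x,z)\ne\tfrac1k+\tfrac1n\ \text{ for all }z\in Z_k\Big\}.
\]
These sets have two properties.
\begin{itemize}
\item[(a)] Each component of $U_{k,n}$ has diameter at most $4/k$. Indeed, it
meets some ball $B(z,\frac1k+\frac1n)$ with $z\in Z_k$ and avoids the
corresponding sphere, so it is contained in that ball.
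\item[(b)] For fixed $k$, each $x\in X$ lies in $U_{k,n}$ for all large $n$.
Indeed, each $z\in Z_k$ excludes at most one value of $n$.
\end{itemize}
Define
\[
h(t):=\liminf_{k\to\infty}\,\liminf_{n\to\infty}N_{U_{k,n}}(t).
\]
By \eqref{eq:count} and two applications of Fatou's lemma,
$\int_\R h\,dt\le\pV(v,X)$.

Now fix $t\in\R$ and a finite set $F\subset\partial\{v>t\}$. Let $k$ be so large
that the points of $F$ are more than $4/k$ apart. By (a) and (b), for all large
$n$ they lie in distinct components of $U_{k,n}$. Each of these components is an
open set containing a boundary point of $\{v>t\}$, so it meets both $\{v>t\}$ and
$\{v\le t\}$. Hence $N_{U_{k,n}}(t)\ge\#F$ for all large $n$. It follows that
$h(t)\ge\#F$, and so $h(t)\ge\#\partial\{v>t\}$.
\end{proof}

\subsubsection{Sets with finite boundary and the conclusion}

A set with finite boundary is the union of an open set and a finite set, so it is
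a Borel set. The density bound enters only through the following lemma.

\begin{lemma}\label{lem:cutoff}
Assume \eqref{eq:density}. If $E\subset X$ has finite boundary and $\eps>0$, then
there is a locally Lipschitz function $f$ on $X$ with
\[
\|f-\chi_E\|_{L^1(X)}\le\eps\qquad\text{and}\qquad
\int_X\Lip f\,d\Hh\le\frac{C_0}{2}\,\#\partial E.
\]
\end{lemma}

\begin{proof}
For each $p\in\partial E$, use \eqref{eq:density} to choose a ball
$B_p=B(p,r_p)$ with $\Hh(B_p)<C_0r_p$, the radii being so small that
$\sum_pC_0r_p\le\eps$. Pick $L_p>1/r_p$ with $L_p\Hh(B_p)\le C_0$, and then
$s_p\in(1/L_p,r_p)$. The function
\[
\eta_p(x):=\min\big\{1,\,L_p\max\{0,\,s_p-d(x,p)\}\big\}
\]
is $L_p$-Lipschitz, equals $1$ near $p$, and vanishes on a neighborhood of
$X\setminus B_p$. Let $\eta:=\max_p\eta_p$, with $\eta:=0$ if
$\partial E=\emptyset$, and set
\[
f:=(1-\eta)\chi_E+\tfrac12\eta.
\]
Near a point of $\partial E$ we have $f=\frac12$ and $\eta=1$. Near any other
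point $\chi_E$ is constant, so there $f=\frac12\eta$ or $f=1-\frac12\eta$. Thus
$f$ is locally Lipschitz, and
\[
|f-\chi_E|\le\sum_p\chi_{B_p},\qquad
\Lip f=\frac12\Lip\eta\le\frac12\sum_pL_p\chi_{B_p}.
\]
Integrating these two inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Take any $v$ with $v=u$ a.e.\ and $\pV(v,X)<\infty$. By \eqref{eq:osc}, after
adding a constant to $u$ and $v$ we have $0\le v\le M$ for some $M>0$. Let $h$ be
given by Lemma \ref{lem:indicatrix}.

Fix $n\in\N$ and put $\eps:=M/n$. For $k=1,\dots,n$, choose
$t_k\in((k-1)\eps,k\eps)$ such that $h(t_k)$ does not exceed the mean of $h$ over
this interval. The sets $E_k:=\{v>t_k\}$ then satisfy
\begin{equation}\label{eq:levels}
\eps\sum_{k=1}^n\#\partial E_k\le\int_0^Mh(t)\,dt\le\pV(v,X),
\end{equation}
so they have finite boundaries. If $(k-1)\eps\le v(x)\le k\eps$, then $x$ belongs
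to either $k-1$ or $k$ of these sets. Hence
\begin{equation}\label{eq:uniform}
\Big|v-\eps\sum_{k=1}^n\chi_{E_k}\Big|\le\eps\quad\text{on }X.
\end{equation}
Since $n$ is arbitrary, $v$ is a uniform limit of Borel functions. It is also
bounded, so $u\in L^1(X)$.

Let $f_k$ be the function given by Lemma \ref{lem:cutoff} for $E_k$ and $\eps$,
and define the locally Lipschitz function $u_n:=\eps\sum_{k=1}^nf_k$. By
\eqref{eq:uniform},
\[
\|u_n-u\|_{L^1(X)}\le\eps\Hh(X)+n\eps^2=\frac{M}{n}\big(\Hh(X)+M\big)\to0
\quad\text{as }n\to\infty,
\]
and by \eqref{eq:levels},
\[
\int_X\Lip u_n\,d\Hh\le\eps\sum_{k=1}^n\int_X\Lip f_k\,d\Hh
\le\frac{C_0}{2}\,\eps\sum_{k=1}^n\#\partial E_k\le\frac{C_0}{2}\pV(v,X).
\]
As $\Lip u_n$ is an upper gradient of $u_n$, we obtain
$\|Du\|(X)\le\frac{C_0}{2}\pV(v,X)$. Taking the infimum over $v$ completes the
proof.
\end{proof}

\begin{remark}
The proof covers the usual variants of Definition \ref{def:total}. The functions
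$u_n$ in part (2) are locally Lipschitz and we estimated $\Lip u_n$, as
Miranda's original definition requires. One may also allow $1$-weak upper
gradients, as in \cite[Section 2]{LZ}. For these the upper gradient inequality
may fail, but only on curves along which some fixed nonnegative $\rho\in L^1(X)$
has infinite integral. By \eqref{eq:area} no such curve is simple, and part (1)
uses only simple curves.
\end{remark}

\begin{remark}
The coarea inequality \cite[Lemma 1.2]{LZ} follows with constant $1$ and without
\eqref{eq:density}. A curve joining a set $E$ to its complement meets
$\partial E$, so $\pV(\chi_E,X)\le\#\partial E$. Applying Lemma
\ref{lem:indicatrix} to the representatives of $u$, we obtain for the upper
integral
\[
\int_\R^*\Var(\chi_{\{u>t\}},X)\,dt\le\Var(u,X).
\]
\end{remark}

\section{Sharpness of the constants}\label{sec:sharp}

On an interval every $C_0>2$ satisfies \eqref{eq:density}, so Theorem
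\ref{thm:main} gives the classical identity $\|Du\|(X)=\Var(u,X)$. In particular,
part (1) is sharp. For part (2) we use a finite version of the star in
\cite[Example 4.1]{LZ}.

\begin{example}\label{ex:star}
Let $m\in\N$, and let $X$ consist of $2m$ unit segments glued at a common
endpoint $o$, equipped with the length metric. Then \eqref{eq:density} holds for
every $C_0>2m$. Let $E$ be the union of $m$ of the segments. Since
$\partial E=\{o\}$, we have $\Var(\chi_E,X)\le1$.

Suppose that $u_i\to\chi_E$ in $L^1(X)$, with upper gradients $g_i$. Pass to a
subsequence along which $\int_Xg_i\,d\Hh$ tends to its lower limit and
$u_i\to\chi_E$ a.e. In each segment choose a point of convergence other than $o$,
and label these points $x_1,\dots,x_m\in E$ and $y_1,\dots,y_m\notin E$. The
simple curves from $x_j$ to $y_j$ meet each other only at $o$, so
\eqref{eq:area} gives
\[
\int_Xg_i\,d\Hh\ge\sum_{j=1}^m|u_i(x_j)-u_i(y_j)|\to m\quad\text{as }i\to\infty.
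\]
Thus $\|D\chi_E\|(X)\ge m$. Since $C_0$ can be arbitrarily close to $2m$, the
constant $C_0/2$ in Theorem \ref{thm:main} cannot be replaced by $cC_0$ for any
$c<1/2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AlOt} G. Alberti and M. Ottolini,
\emph{On the structure of continua with finite length and Go\l ab's
semicontinuity theorem}, Nonlinear Anal. 153 (2017), 35--55.

\bibitem{AmDi} L. Ambrosio and S. Di Marino,
\emph{Equivalent definitions of $BV$ space and of total variation on metric
measure spaces}, J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{AFP} L. Ambrosio, N. Fusco, and D. Pallara,
\emph{Functions of bounded variation and free discontinuity problems},
Oxford University Press, 2000.

\bibitem{APS} L. Ambrosio, E. Pasqualetto, and N. Shanmugalingam,
\emph{On the equivalence of BV notions in metric measure spaces},
preprint, 2026, arXiv:2606.22899.

\bibitem{AmTi} L. Ambrosio and P. Tilli,
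\emph{Topics on analysis in metric spaces}, Oxford Lecture Series in Mathematics
and its Applications 25, Oxford University Press, 2004.

\bibitem{Ban} S. Banach,
\emph{Sur les lignes rectifiables et les surfaces dont l'aire est finie},
Fund. Math. 7 (1925), 225--236.

\bibitem{BB} A. Bj\"orn and J. Bj\"orn,
\emph{Nonlinear potential theory on metric spaces}, EMS Tracts in Mathematics 17,
European Mathematical Society, 2011.

\bibitem{Kb} B. Kirchheim,
\emph{Rectifiable metric spaces: local structure and regularity of the Hausdorff
measure}, Proc. Amer. Math. Soc. 121 (1994), 113--123.

\bibitem{LZ} P. Lahti and X. Zhou,
\emph{Functions of bounded variation on complete and connected one-dimensional
metric spaces}, Int. Math. Res. Not. IMRN 2021, no. 20, 15412--15443.
Statement numbers and constants refer to the preprint arXiv:1909.11530.

\bibitem{Loc} R. M. \L ochowski,
\emph{On a generalisation of the Banach indicatrix theorem}, arXiv:1503.01746.

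\bibitem{Mar} O. Martio,
\emph{The space of functions of bounded variation on curves in metric measure
spaces}, Conform. Geom. Dyn. 20 (2016), 81--96.

\bibitem{Mir} M. Miranda, Jr.,
\emph{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. (9) 82 (2003), 975--1004.

\bibitem{Zhou} X. Zhou,
\emph{Absolutely continuous functions on compact and connected $1$-dimensional
metric spaces}, Ann. Acad. Sci. Fenn. Math. 44 (2019), 281--291.

\end{thebibliography}

\end{document}
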